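\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\BES}{\operatorname{BES}}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Markovianity of $2K-B$ from three returns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the concave majorant of a standard Brownian motion $B$ on $[0,\infty)$.
Chu and Zhang proved that $2K-B$ is not Markovian, refuting the conjecture of Ouaki and Pitman that it is a $\BES(5)$ process.
We give a short elementary proof, based only on the probability that Brownian motion stays below a line.
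The process $2K-B$ makes three returns to within $O(\epsilon)$ of zero with probability at least of order $\epsilon^5$, while the Markov property would make this probability $O(\epsilon^6)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Reflecting a Brownian motion $B$ in its running maximum $M$ produces a Markov process: by Pitman's theorem \cite{Pit}, $2M-B$ is the Bessel process $\BES(3)$.
Here $\BES(n)$ is the Euclidean norm of an $n$-dimensional Brownian motion started at the origin.

One can also reflect $B$ in its concave majorant $K$, the least concave function on $[0,\infty)$ that dominates $B$.
The joint law of $K$ and $B$ was described by Groeneboom \cite{Gro} and Pitman \cite{Pitman1983}, and its fixed-time densities were computed by Carolan and Dykstra \cite{CD}; see \cite{APRU} for a survey of related results.
Ouaki and Pitman \cite{OP} found that $2K-B$ agrees with $\BES(5)$ in several respects, including its law at each fixed time, and conjectured that the two processes have the same law \cite[Conjecture 1.3]{OP}.
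Chu and Zhang answered this in the negative.

\begin{theorem}[{\cite[Theorem 1.4]{CZ}}]\label{thm:main}
The process $X=2K-B$ does not have the Markov property, even if time-inhomogeneous transitions are allowed.
In particular, its law is not that of $\BES(5)$.
\end{theorem}

The shortest earlier proof we know is that of \cite[Section 3]{CZ}.
It conditions on $X(1)$ being small, and shows that the drift of $X$ at time $2$ is then too weak for $\BES(5)$.
This uses the decomposition of $K-B$ into Brownian excursions, the stochastic differential equation of Bessel bridges, and a monotone coupling with $\BES(3)$.
A further step, based on the generator computation \cite[Proposition 4.1]{OP}, passes from ``not $\BES(5)$'' to ``not Markovian''.
The other proofs in \cite[Section 4]{CZ} study a limit of conditioned copies of $X$, for instance through its infimum, and need the same further step.

In this note we contradict the Markov property directly, with no stochastic calculus, Bessel processes, or structure theory of $K$.
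The idea is as follows.
For $X$ to come down from height $1$ to height $\epsilon$, the majorant must be at most $\epsilon$, and given the current value of $X$ this has probability $O(\epsilon^2)$.
A Markov process would pay this price at every return, so three returns would cost $\epsilon^6$.
But $X$ pays for a small majorant only once, and each return then costs a factor of order $\epsilon$.
The total is $\epsilon^2\cdot\epsilon^3=\epsilon^5$.

The observation that a small value of $X$ leaves a lasting trace, by forcing $K$ to be small, is due to Chu and Zhang \cite{CZ}.
The fixed-time law behind Lemma~\ref{lem:small} below is also known: it follows from \cite{CD} or \cite[Proposition 1.1]{OP}, and is recorded in \cite[Lemma 4.1]{CZ}.
We derive it in a few lines from line-crossing probabilities, a tool used to study $K$ since \cite{Gro}.
Our contribution is the count of returns.

Section~\ref{sec:prelim} recalls the line-crossing formula, and Section~\ref{sec:proof} contains the proof.

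\subsection*{Setup and notation}

\noindent\textbf{Random processes.}
Throughout, $B$ is a standard Brownian motion with $B(0)=0$, and $\phi$ is the standard normal density.
We write $\cF^X_t=\sigma(X(u):u\le t)$.
The Markov property for $X$ means that, for every $t>0$ and $\cA\in\sigma(X(u):u\ge t)$,
\begin{equation}\label{eq:markov}
\PP[\cA\mid\cF^X_t]=\PP[\cA\mid X(t)]\quad\text{almost surely}.
\end{equation}

\noindent\textbf{Concave majorant.}
Almost surely $B(u)/u\to0$ as $u\to\infty$.
Hence $K$ is finite, and every line dominating $B$ on $[0,\infty)$ has nonnegative slope and intercept.
The supporting lines of $K$ are such lines, so $K$ is nonnegative and nondecreasing.
From $K\ge B$ and $K\ge0$ we get
\begin{equation}\label{eq:order}
X\ge K,\qquad X\ge -B.
\end{equation}

\section{Preliminary on line crossing}\label{sec:prelim}

We quote one classical formula, in two forms.

\begin{lemma}[Doob \cite{Doob}]\label{lem:doob}
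For $p,q\ge0$, each of the following events has probability $1-e^{-2pq}$.
\begin{enumerate}
\item $B(u)\le p+qu$ for all $u\ge0$.
\item A Brownian bridge of duration $1$ never exceeds the line that passes at heights $p$ and $q$ above its two endpoints.
\end{enumerate}
\end{lemma}

The first form is obtained by stopping the martingale $e^{2qB(u)-2q^2u}$.
The second is equivalent to it, since $(1-u)B(u/(1-u))$, $0\le u<1$, is a standard Brownian bridge.

\section{A proof of Theorem~\ref{thm:main} by counting returns}\label{sec:proof}

We first bound the probability that the majorant is small, given the current value of $X$.

\begin{lemma}\label{lem:small}
For any $t,\delta>0$, almost surely $\PP[K(t)\le\delta\mid X(t)]\le 3\delta^2/X(t)^2$.
\end{lemma}

\begin{proof}
By Brownian scaling we may take $t=1$.
Condition on $B(1)=x$, and fix $k>\max(x,0)$.
Among the lines through $(1,k)$, let $\alpha$ be the least slope of one that dominates $B$ on $[1,\infty)$, and let $\beta$ be the least intercept at $0$ of one that dominates $B$ on $[0,1]$.
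These two pieces of $B$ are independent, so by the two parts of Lemma~\ref{lem:doob}, $\alpha$ and $\beta$ are independent exponential variables of rate $2(k-x)$.

Now $K(1)\le k$ if and only if some line through $(1,k)$ dominates $B$ on $[0,\infty)$.
The slope and intercept of a line through $(1,k)$ add up to $k$, so this happens if and only if $\alpha+\beta\le k$.
Thus
\[
\PP[K(1)\le k\mid B(1)=x]=\int_0^{2k(k-x)}se^{-s}\,ds,
\]
which tends to $0$ as $k\downarrow\max(x,0)$.
Differentiate in $k$, multiply by $\phi(x)$, and substitute $z=2k-x$, using $x^2+4k(k-x)=z^2$.
This gives the density of $(K(1),X(1))$ as
\[
4k(z-k)\,z\phi(z),\qquad 0<k<z.
\]
Given $X(1)=z$, the density of $K(1)$ on $(0,z)$ is therefore $6k(z-k)/z^3\le 6k/z^2$.
Integrating over $k\le\delta$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\epsilon>0$ and $i=1,2,3$, consider the return events
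\[
\cA_i=\Big\{X(i)\ge1,\ \min_{[i,i+1]}X\le10\epsilon\Big\}.
\]

\noindent\textbf{Upper bound, assuming the Markov property.}
Since $K$ is nondecreasing and $K\le X$, on $\cA_i$ we have $K(i)\le10\epsilon$ as well as $X(i)\ge1$.
So \eqref{eq:markov} and Lemma~\ref{lem:small} give
\[
\PP[\cA_i\mid\cF^X_i]=\PP[\cA_i\mid X(i)]\le300\epsilon^2.
\]
As $\cA_i\in\cF^X_{i+1}$, conditioning successively at times $3,2,1$ yields
\begin{equation}\label{eq:upper}
\PP[\cA_1\cap\cA_2\cap\cA_3]\le(300\epsilon^2)^3.
\end{equation}

\noindent\textbf{Lower bound.}
Let $\cE$ be the event that $B(1),\dots,B(4)\in[-2,-1]$, and let
\[
\cE_i=\Big\{0<\max_{[i,i+1]}B\le\epsilon\Big\}\quad(i=0,1,2,3),
\qquad
\cE_4=\big\{B(u)\le\epsilon(u-4)\text{ for all }u\ge4\big\}.
\]
Suppose that all of these occur.
Then the line $\epsilon(1+u)$ dominates $B$ on $[0,\infty)$, so $K\le5\epsilon$ on $[0,4]$.
For $i=1,2,3$, there is a time in $[i,i+1]$ at which $B>0$, and at that time $X=2K-B\le10\epsilon$.
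Also $X(i)\ge-B(i)\ge1$ by \eqref{eq:order}.
Hence $\cA_1,\cA_2,\cA_3$ all occur.

Now condition on any values of $B(1),\dots,B(4)$ in $[-2,-1]$.
The path splits into four Brownian bridges and a Brownian motion after time $4$, all independent, so $\cE_0,\dots,\cE_4$ are independent.
For $i\le3$, put $p=-B(i)\in[0,2]$ and $q=-B(i+1)\in[1,2]$.
By Lemma~\ref{lem:doob}, the conditional probability of $\cE_i$ is
\[
e^{-2pq}-e^{-2(p+\epsilon)(q+\epsilon)}
=e^{-2pq}\big(1-e^{-2\epsilon(p+q+\epsilon)}\big)
\ge e^{-8}(1-e^{-2\epsilon}),
\]
and that of $\cE_4$ is $1-e^{-2\epsilon|B(4)|}\ge1-e^{-2\epsilon}$.
Therefore
\begin{equation}\label{eq:lower}
\PP[\cA_1\cap\cA_2\cap\cA_3]\ge e^{-32}\,\PP[\cE]\,(1-e^{-2\epsilon})^5.
\end{equation}

Since $\PP[\cE]$ is positive and does not depend on $\epsilon$, the right-hand side of \eqref{eq:lower} is of order $\epsilon^5$ as $\epsilon\to0$.
This contradicts \eqref{eq:upper}, so $X$ is not Markovian.
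As $\BES(5)$ is Markovian, the two laws differ.
\end{proof}

\begin{rem}
By Brownian scaling, the Markov property \eqref{eq:markov} at one time $t>0$ would imply it at all positive times.
So it fails at every $t>0$.
\end{rem}

\end{document}
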